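\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pb}{\overline P}
\newcommand{\pb}{\overline p}
\newcommand{\lb}{\overline\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global Pointwise Weyl Laws]{Global Pointwise Weyl Laws for Commuting Operators and QCI Systems}
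\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ormander's pointwise Weyl law describes the spectral function of one elliptic operator on a compact $n$-manifold up to $\cO(\lambda^{n-1})$. Eswarathasan, Greenleaf and Keeler extended it to quantum completely integrable (QCI) systems, after microlocalizing to a small cone on which a fiber rank condition holds.

We remove the cutoff, the rank condition and the integrability. For any elliptic commuting system, and any spectral region with a Lipschitz gauge, the joint spectral function equals an explicit oscillatory integral up to $\cO(\lambda^{n-1})$ at all pairs of points. Within $\cO(1/\lambda)$ of the diagonal it equals the classical Weyl term up to $\cO(\lambda^{n-1+\ve})$. The factor $\lambda^\ve$ cannot be replaced by any function of subpolynomial growth, even for a box and a QCI system containing the square root of the round Laplacian. For polygons and systems on surfaces, it disappears under a finite type condition.
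\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pointwise Weyl Laws}
Let $M$ be a compact manifold without boundary, of dimension $n\ge2$, with a smooth positive density. Let $P$ be a nonnegative elliptic pseudodifferential operator of order one, such as $\sqrt{-\Delta_g}$, with principal symbol $p$, eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\varphi_j$. H\"ormander \cite{Hor68} proved that
\begin{equation}\label{e:Hor}
\sum_{\lambda_j\le\lambda}|\varphi_j(x)|^2=\frac{\lambda^n}{(2\pi)^n}\vol\{\xi\in T_x^*M:p(x,\xi)\le1\}+\cO(\lambda^{n-1})
\end{equation}
uniformly in $x$, together with an off-diagonal version. Nothing is assumed about the point $x$ or about the dynamics. We determine what remains true, in the same generality, for several commuting operators.

\subsection{Commuting Systems and Caustics}
Pseudodifferential operators are classical throughout.

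\begin{defn}
An \emph{elliptic commuting system} is a family $\Pb=(P_1,\dots,P_k)$, $k\geq1$, of commuting self-adjoint pseudodifferential operators of order one with $\sum P_i^2$ elliptic. Its \emph{moment map} $\pb=(p_1,\dots,p_k)$ consists of the principal symbols. The system is \emph{QCI} if $k=n$ and the $dp_i$ are independent on an open dense set.
\end{defn}

There is an orthonormal basis of smooth joint eigenfunctions $\varphi_j$, with joint eigenvalues $\lb_j\in\R^k$. The \emph{joint spectral function} of a bounded set $\Omega\subset\R^k$ is
\[
\Pi_\Omega(x,y)=\sum_{\lb_j\in\Omega}\varphi_j(x)\overline{\varphi_j(y)}.
\]
Colin de Verdi\`ere \cite{CdV79} found its trace, up to $\cO(\lambda^{n-1})$, for cones truncated at radius $\lambda$ whose boundary avoids the critical values of $\pb$.

The closest earlier result to ours is that of Eswarathasan, Greenleaf and Keeler \cite[Thm.~1]{EGK24}. They take a QCI system, a box $D=\prod[-c_i,c_i]$, and a point of $T^*M$ at which the \emph{fiber rank condition} $\det\partial_\xi\pb\ne0$ holds. For a cutoff $\Psi$ supported in a small cone about that point, they obtain a formula of the form
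\begin{equation}\label{e:EGK}
\Psi\Pi_{\lambda D}\Psi^*(x,y)=\int_{\lambda D}e^{i(S(x,\mu)-S(y,\mu))}c(x,y,\mu)\,d\mu+\cO(\lambda^{n-1})
\end{equation}
near the diagonal, where $\pb(x,\partial_xS)=\mu$. The rank condition excludes the caustics, where the level sets of $\pb$ project singularly to $M$. On a surface of revolution it fails somewhere in every fiber, so \eqref{e:EGK} does not describe $\Pi_{\lambda D}(x,x)$ at any point.

\subsection{Setup and main results}

\begin{defn}
A set $D\subset\R^k$ is \emph{$\kappa$-admissible} if $D=\{F\le1\}$, where $F$ is positively homogeneous of degree one, $\kappa$-Lipschitz, and $F(\mu)\ge|\mu|/\kappa$.
\end{defn}

Every compact convex neighborhood of the origin is admissible. In particular, so are the boxes above.

Let $K$ be a compact subset of a coordinate patch $X$, with coordinates in which the density is Lebesgue measure. The patch need not be connected, so finitely many sets $K\times K$ cover $M\times M$. The $p_i$ Poisson commute. Hence, for small $t\in\R^k$ and $x$ near $K$, we can solve
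\begin{equation}\label{e:HJ}
\partial_t\phi(t,x,\eta)=\pb(x,\partial_x\phi),\qquad\phi(0,x,\eta)=x\cdot\eta .
\end{equation}
The solution is homogeneous of degree one in $\eta$ and generates the joint flow: $\exp(H_{t\cdot\pb})$ maps $(x,\partial_x\phi)$ to $(\partial_\eta\phi,\eta)$. Put
\begin{equation}\label{e:a0}
a_0(t,x,\eta)=|\det\partial_x\partial_\eta\phi|^{1/2}\exp\Big(i\int_0^1\operatorname{sub}(t\cdot\Pb)\big(\exp(sH_{t\cdot\pb})(x,\partial_x\phi)\big)\,ds\Big),
\end{equation}
where $\operatorname{sub}$ is the subprincipal symbol, which is real.

Let $\Psi_1,\Psi_2$ be any pseudodifferential operators of orders $m_1,m_2\ge0$, with principal symbols $\psi_1,\psi_2$, and set $m=m_1+m_2$. The main case is $\Psi_1=\Psi_2=I$. For $0\le\chi\in C_c^\infty(\{|t|<\delta\})$ with $\|\chi\|_{L^2}=1$, define
\begin{equation}\label{e:u}
u_i(x;\mu,\eta)=(2\pi)^{-k/2}\int e^{i(\phi(t,x,\eta)-t\cdot\mu)}b_i(t,x,\eta)\,dt,\qquad b_i=\chi(t)\,a_0\,\psi_i(x,\partial_x\phi).
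\end{equation}

\begin{thm}\label{t:global}
Let $\Pb$ be an elliptic commuting system and let $D$ be $\kappa$-admissible. If $\delta$ is small enough, then uniformly for $x,y\in K$ and $\lambda\ge1$,
\begin{equation}\label{e:global}
\Psi_1\Pi_{\lambda D}\Psi_2^*(x,y)=\frac1{(2\pi)^n}\int_{\lambda D}\int_{\R^n}u_1(x;\mu,\eta)\overline{u_2(y;\mu,\eta)}\,d\eta\,d\mu+\cO(\lambda^{n+m-1}).
\end{equation}
\end{thm}

Our main result evaluates this integral, however degenerate its phase may be.

\begin{thm}\label{t:weyl}
Let $\Pb$ be an elliptic commuting system, let $D$ be $\kappa$-admissible, and let $R,\ve>0$. Uniformly for $\lambda\ge1$ and $x,y\in K$ with $|x-y|\le R/\lambda$,
\begin{equation}\label{e:weyl}
\Psi_1\Pi_{\lambda D}\Psi_2^*(x,y)=\frac1{(2\pi)^n}\int_{\pb(x,\xi)\in\lambda D}e^{i(x-y)\cdot\xi}(\psi_1\overline{\psi_2})(x,\xi)\,d\xi+\cO(\lambda^{n+m-1+\ve}).
\end{equation}
In particular, uniformly on $M$,
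\[
\mathscr R(x,\lambda):=\Pi_{\lambda D}(x,x)-\frac{\lambda^n}{(2\pi)^n}\vol\{\xi\in T_x^*M:\pb(x,\xi)\in D\}=\cO(\lambda^{n-1+\ve}).
\]
\end{thm}

In both theorems the constants depend on $D$ only through $\kappa$. In view of \eqref{e:Hor} and \eqref{e:EGK}, one would expect $\mathscr R=\cO(\lambda^{n-1})$, at least for boxes and QCI Laplacians. This is false, and Theorem \ref{t:weyl} is optimal.

\begin{thm}\label{t:sharp}
Let $n\ge2$ and $D=[-1,1]^n$. Let $w:[1,\infty)\to[1,\infty)$ be nondecreasing, with $w(\lambda)=\cO(\lambda^\ve)$ for every $\ve>0$. There are a QCI system on the round sphere $\Sp^n$, with $P_1=\sqrt{-\Delta}$, and a point $x_0$ such that
\[
\limsup_{\lambda\to\infty}\frac{|\mathscr R(x_0,\lambda)|}{\lambda^{n-1}w(\lambda)}=\infty .
\]
\end{thm}

On surfaces, such a loss requires a tangency of infinite order.

\begin{thm}\label{t:surface}
Let $n=k=2$ and let $D$ be a convex polygon with the origin in its interior. Suppose that whenever $\pb(x,\xi)$ is a vertex of $D$, with adjacent sides on the lines $\{l=1\}$ and $\{l'=1\}$ for linear forms $l,l'$, the function $(l-l')(\pb(x,\cdot))$ on $T_x^*M$ vanishes to finite order at $\xi$. Then \eqref{e:weyl} holds with $\ve=0$.
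\end{thm}

\begin{cor}\label{c:main}
Let $\Pb$ be an elliptic commuting system and $\ve>0$.

\emph{(a)} For admissible $D$, uniformly for $x\in K$ and locally uniformly in $(v,v')$ with all derivatives,
\[
\lambda^{-n}\Pi_{\lambda D}\Big(x+\frac v\lambda,x+\frac{v'}\lambda\Big)=\frac1{(2\pi)^n}\int_{\pb(x,\xi)\in D}e^{i(v-v')\cdot\xi}\,d\xi+\cO(\lambda^{-1+\ve}).
\]

\emph{(b)} For any bounded Borel set $\Omega$, let $V_x(s)=\vol\{\xi:\dist(\pb(x,\xi),\partial\Omega)\le s\}$. Uniformly for $x\in M$, $0<s\le1$ and $\lambda\geq 1$,
\[
\lambda^{-n}\Pi_{\lambda\Omega}(x,x)=(2\pi)^{-n}\vol\{\xi:\pb(x,\xi)\in\Omega\}+\cO\big(V_x(s)+s^{-1}\lambda^{-1+\ve}\big).
\]
\end{cor}

\begin{rmk}
In the setting of \eqref{e:EGK}, the inner integral in \eqref{e:global} has a phase that is nondegenerate in $\eta$ and one of the two time variables. Stationary phase then turns \eqref{e:global} into a formula of the form \eqref{e:EGK}. A phase built from the joint flow was suggested in \cite{EGK24}.
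\end{rmk}

\subsection{Discussion of the results}

\subsubsection{Relation to earlier work}
If $F$ is smooth away from $0$, then $F(\Pb)$ is pseudodifferential \cite{Str72,CdV79} and H\"ormander's theorem applies to it. The difficulty therefore lies where a corner of $D$ meets a caustic.

Upper bounds for joint eigenfunctions, under rank or Morse conditions, are due to Tacy \cite{Tac19}, Galkowski--Toth \cite{GT20} and Wu--Xiao \cite{WX26}. Ramacher \cite{Ram15} treats the caustics of the equivariant spectral function for a compact group action. The multidimensional Tauberian theorems of \cite{EGK24} and of Wyman--Xi--Zelditch \cite{WXZ20} start from bounds on unit cubes. At a caustic the mass of a unit cube can be much larger than average, so we estimate a whole shell about $\lambda\,\partial D$ at once.

The distinction between Theorems \ref{t:global} and \ref{t:weyl} is Ivrii's distinction between the Tauberian and the Weyl expressions. He showed that short loops can separate the two for a single Schr\"odinger operator \cite{Ivr10,Ivr21}.

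One motivation of \cite{EGK24} was the criterion of Nazarov and Sodin \cite{NS16} for counting nodal domains, which asks for a scaling limit whose spectral measure has no atoms. Corollary \ref{c:main}(a) gives such a limit for the full joint projector at every point.

\subsubsection{Open questions}
We do not know whether $\ve$ can be removed for boxes and real-analytic systems when $n\ge3$. Corollary \ref{c:main}(b) applies to truncated cones, but we do not claim that its remainder is optimal, and it does not recover the remainder in \cite{CdV79}.

\subsection{Outline of the proofs}
Section \ref{s:wave} writes the smoothed spectral measure as an inner product of the functions \eqref{e:u}. For each direction of $\eta$, this leaves a Euclidean problem: to find the $L^2$ mass of the Fourier extension of a smooth density below a Lipschitz graph. Section \ref{s:model} solves it by induction on the dimension. We localize to balls on which the Hessian of the phase has roughly constant size, and on each ball we remove one variable by stationary phase. Theorems \ref{t:global} and \ref{t:weyl} follow in Section \ref{s:taub}. Theorems \ref{t:sharp} and \ref{t:surface} are proved in Sections \ref{s:sharp} and \ref{s:surface}.

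Several tools are adaptations of known ones. Lemma \ref{l:flux} is a trace estimate in the spirit of Agmon--H\"ormander \cite{AH76}, proved by conservation of flux. Lemma \ref{l:ims} is a version of IMS localization \cite{CFKS87}. Our length scales follow Fefferman--Phong \cite{Fef83} and Ivrii, and the use of Taylor polynomials on small cubes follows Yomdin \cite{Yom83}. The passage from cluster bounds to sharp cutoffs is the usual one \cite{Hor68,Sog17,EGK24}.

\subsection{Notation}
\begin{itemize}
\item $f\lesssim g$ means $|f|\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Constants never depend on $\lambda$, $x$ or $y$. The estimates on $M$ are trivial for bounded $\lambda$, so there we take $\lambda$ large.
\item We write $\eta=r\omega$ with $r>0$ and $\omega\in\Sp^{n-1}$, and $\langle\eta\rangle=1+|\eta|$.
\item $S''$ is the Hessian of $S$, and $|S''|$ is its Hilbert--Schmidt norm.
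\end{itemize}

\section{Examples}

\subsection{Flat tori}
Take $P_j=-i\partial_{x_j}$ on $\R^n/2\pi\mathbb Z^n$ and $D=[-1,1]^n$. Then $\Pi_{\lambda D}(x,x)=(2\pi)^{-n}(2\lfloor\lambda\rfloor+1)^n$ has jumps of size $\asymp\lambda^{n-1}$. Our main terms are continuous in $\lambda$, so the remainders in Theorems \ref{t:global} and \ref{t:surface} are sharp.

\subsection{Surfaces of revolution}
Take $\Pb=(\sqrt{-\Delta_g},-i\partial_\theta)$ on a smooth closed surface of revolution, let $D=[-c_1,c_1]\times[-c_2,c_2]$, and put $a(x)=|\partial_\theta|_g$. A circle and a line have finite order of contact, so Theorem \ref{t:surface} gives
\[
\Pi_{\lambda D}(x,x)=\frac{\lambda^2}{4\pi^2}\operatorname{area}\{\xi\in\R^2:|\xi|\le c_1,\ a(x)|\xi_2|\le c_2\}+\cO(\lambda).
\]
This is uniform on $M$, including the poles and the caustic parallels $a=c_2/c_1$. For a sector $\Omega=\{|\mu_2|\le c\mu_1\le c\}$ with $c>0$ we have $V_x(s)\lesssim s^{1/2}$, and Corollary \ref{c:main}(b) gives the uniform remainder $\cO(\lambda^{5/3+\ve})$.

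\subsection{Quadratic integrals}
Suppose $n=k=2$ and $p_1^2,p_2^2$ are positive definite quadratic forms on the fibers. Theorem \ref{t:surface} applies to the box above unless the ellipses $|p_1|=c_1$ and $|p_2|=c_2$ coincide in some fiber. This never happens on the Liouville tori of \cite{EGK24}, where $p_2^2/p_1^2=(U_2\xi_1^2+U_1\xi_2^2)/|\xi|^2$ with $U_1>U_2$.

\section{The Joint Wave Kernel and the Smoothed Spectral Measure}\label{s:wave}

We use the geometrical optics parametrix \cite[Ch.~VIII]{Tay81}, with the symbol computed in \cite{DG75}. It is applied to the operator $t\cdot\Pb$ at time one, with $t$ as a small parameter, and it needs no ellipticity of $t\cdot\Pb$.

\begin{prop}\label{p:param}
Let $\zeta\in C_c^\infty(X)$ equal $1$ near $K$. For small $t$ and $x$ near $K$, the kernel of $\chi(t)\Psi_ie^{it\cdot\Pb}$ is
\[
(2\pi)^{-n}\zeta(z)\int e^{i(\phi(t,x,\eta)-z\cdot\eta)}\tilde b_i(t,x,\eta)\,d\eta
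\]
plus a smooth function of $(t,x,z)$. Here $\tilde b_i$ is a classical symbol of order $m_i$ with leading term $b_i$, and both terms vanish for $t\notin\supp\chi$.
\end{prop}

Define $\tilde u_i$ by \eqref{e:u} with $\tilde b_i$ in place of $b_i$. Plancherel's theorem in $t$ gives
\begin{equation}\label{e:planch}
\|u_i(x;\cdot,\eta)\|_{L^2}\lesssim\langle\eta\rangle^{m_i},\qquad\|(\tilde u_i-u_i)(x;\cdot,\eta)\|_{L^2}\lesssim\langle\eta\rangle^{m_i-1}.
\end{equation}
By \eqref{e:HJ} and ellipticity, $|\partial_t\phi|\asymp|\eta|$. So $u_i$ and $\tilde u_i$ decay rapidly in $(\mu,\eta)$ outside a region $|\mu|\asymp|\eta|$. We fix $C_0$, independent of $\delta$, such that the region $|\eta|\ge C_0\lambda/2$ contributes $\cO(\lambda^{-\infty})$ whenever $F(\mu)\le\lambda+2$.

Let $\rho=(2\pi)^{-k}|\widehat\chi|^2$. This is a nonnegative Schwartz function with $\rho(0)>0$ and $\int\rho=1$.

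\begin{lem}\label{l:gram}
Uniformly for $x,y\in K$,
\[
\sum_j\rho(\mu-\lb_j)\Psi_1\varphi_j(x)\overline{\Psi_2\varphi_j(y)}=(2\pi)^{-n}\int\tilde u_1(x;\mu,\eta)\overline{\tilde u_2(y;\mu,\eta)}\,d\eta+\cO(\langle\mu\rangle^{-\infty}).
\]
\end{lem}

\begin{proof}
The left side is the kernel of $A_1A_2^*$, where
\[
A_i=(2\pi)^{-k/2}\int\chi(t)e^{-it\cdot\mu}\Psi_ie^{it\cdot\Pb}\,dt.
\]
By Proposition \ref{p:param}, $A_i(x,z)$ equals $(2\pi)^{-n}\zeta(z)\int e^{-iz\cdot\eta}\tilde u_i(x;\mu,\eta)\,d\eta$ up to $\cO(\langle\mu\rangle^{-\infty})$. Since $\partial_\eta\phi$ stays close to $x$, the function $(1-\zeta(z))\int e^{i(\phi-z\cdot\eta)}\tilde b_i\,d\eta$ is smooth in $t$ and Schwartz in $z\in\R^n$. Removing $\zeta$ therefore costs $\cO(\langle\mu\rangle^{-\infty})$ in $L^2(dz)$. Now apply Plancherel's theorem in $z$.
\end{proof}

\section{Oscillatory Integrals Below a Lipschitz Graph}\label{s:model}

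\subsection{The model problem}
Let $d\ge0$, $I=[-1,1]^d$ and $N\ge d+10$. Let $S\in C^\infty(\R^d)$ be real, with $\|S\|_{C^N}\le A$. For $a\in L^2(I)$ put
\[
Ea(r,\xi)=(2\pi)^{-d/2}\int e^{i(rS(z)-z\cdot\xi)}a(z)\,dz .
\]
For each $r$ this is an isometry into $L^2(d\xi)$. Let $\tau:\R^d\to[0,\infty)$ be bounded and $L$-Lipschitz. Define a bounded self-adjoint operator $T$ on $L^2(I)$ by
\[
\langle Ta,b\rangle=\int_{\R^d}\int_0^{\tau(\xi)}Ea\,\overline{Eb}\,dr\,d\xi .
\]
If $L|\theta|\le1/2$, the contraction $r\mapsto\tau(r\theta+\xi)$ has a unique fixed point $\tau^\theta(\xi)$. The function $\tau^\theta$ is $2L$-Lipschitz, and
\begin{equation}\label{e:shear}
r\le\tau(r\theta+\xi)\iff r\le\tau^\theta(\xi),\qquad\tfrac23\tau(0)\le\tau^\theta(0)\le2\tau(0).
\end{equation}
The ray $\xi=r\nabla S(z)$ meets the graph of $\tau$ at $r=\tau^{\nabla S(z)}(0)$. We compare $T$ with multiplication by this exit time:
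\[
\cE(S,\tau;a,b)=\langle Ta,b\rangle-\int\tau^{\nabla S(z)}(0)\,a(z)\overline{b(z)}\,dz .
\]
Only the values of $S$ near the supports of $a$ and $b$ matter. We cut phases off elsewhere without comment.

\begin{prop}\label{p:model}
For every $d$ and $\ve>0$ there is $N$ with the following property. For every $A$ there are $c,C>0$ such that, if $\|S\|_{C^N}\le A$ and $L\le c$, then
\[
|\cE(S,\tau;a,b)|\le CL(1+\tau(0))^\ve\|a\|_{C^N}\|b\|_{C^N}
\]
for all $a,b\in C^\infty(\R^d)$ supported in $I$.
\end{prop}

\subsection{Flux and localization}
Let $Z_1,\dots,Z_d$ be commuting bounded self-adjoint operators and let $T$ be bounded. Duhamel's formula gives $\|[T,e^{iv\cdot Z}]\|\le\|[T,v\cdot Z]\|$. Hence, for $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{e:comm}
\|[T,f(Z)]\|\le C_d\max_j\|[T,Z_j]\|\int|v||\widehat f(v)|\,dv .
\end{equation}

\begin{lem}\label{l:flux}
If $L\le c(d,A)$, then $\int|Ea(\tau(\xi),\xi)|^2d\xi\le2\|a\|_{L^2}^2$ and $\|[T,z_j]\|\le2L$.
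\end{lem}

\begin{proof}
Put $\Gamma a(\xi)=Ea(\tau(\xi),\xi)$. For smooth $a,b$ supported in $I$, integrate the derivatives of $Ea\,\overline{Eb}$ in $r$ and in $\xi_j$ over $0\le r\le\tau(\xi)$. This gives
\[
i[T,S]=\Gamma^*\Gamma-1,\qquad i[T,z_j]=\Gamma^*(\partial_j\tau)\Gamma .
\]
The first identity shows that $\Gamma$ is bounded. The second gives $\|[T,z_j]\|\le L\|\Gamma\|^2$. Applying \eqref{e:comm} to a cutoff of $S$, we find $\|\Gamma\|^2\le1+CAL\|\Gamma\|^2$. Thus $\|\Gamma\|^2\le2$ when $L$ is small.
\end{proof}

Let $\ell:\R^d\to(0,1]$ be $1$-Lipschitz and let $0<c_1\le1/4$. By the Whitney construction \cite[\S1.4]{HorI} there are finitely many balls $B(z_\nu,c_1\ell_\nu)$, with $z_\nu\in I$, $\ell_\nu=\ell(z_\nu)$ and bounded overlap, and real functions $\chi_\nu$ supported in them, such that
\[
\sum\chi_\nu^2=1\text{ on }I,\qquad|\partial^\gamma\chi_\nu|\lesssim\ell_\nu^{-|\gamma|},\qquad\sum\ell_\nu^{d-1}\lesssim\int_I\ell^{-1}.
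\]

\begin{lem}\label{l:ims}
If $L\le c(d,A)$ and $|a|,|b|\le1$, then
\[
\Big|\langle Ta,b\rangle-\sum_\nu\langle T\chi_\nu a,\chi_\nu b\rangle\Big|\lesssim L\int_I\ell^{-1}.
\]
\end{lem}

\begin{proof}
Write $h\circ T$ for the operator whose Schwartz kernel is that of $T$ multiplied by $h(z,z')$. The unit vector $Y(z)=(\chi_\nu(z))_\nu$ satisfies $|Y(z)-Y(z')|\lesssim\min(1,|z-z'|/\ell(z))$ on $I$. We must bound $\langle(\Theta\circ T)a,b\rangle$, where $\Theta=\frac12|Y(z)-Y(z')|^2$.

Let $s\le1$ be dyadic, and let $T'$ be a bounded operator with kernel supported in $|z-z'|\lesssim s$. We claim that
\begin{equation}\label{e:local}
|\langle(\Theta\circ T')a,b\rangle|\lesssim\|T'\|\int_I\min(1,s/\ell)^2 .
\end{equation}
Tile $I$ by cubes $Q$ of side $s$. The function $\one_Qa$ interacts only with the restriction of $b$ to a fixed dilate of $Q$. For any $z_Q\in Q$, put $Y_Q=Y-Y(z_Q)$ and expand
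\[
\Theta=\tfrac12|Y_Q(z)|^2+\tfrac12|Y_Q(z')|^2-Y_Q(z)\cdot Y_Q(z').
\]
By Cauchy--Schwarz, $Q$ contributes at most $C\|T'\|\,|Q|\min(1,s/\ell(z_Q))^2$. Averaging over $z_Q\in Q$ and summing proves \eqref{e:local}.

Take $\beta\in C_c^\infty(\R^d)$ equal to $1$ on $I-I$, and put $T_s=\beta((z-z')/s)\circ T$. Then $T_1=T$, and Fourier inversion of $\beta$ gives $\|T_s\|\lesssim\|T\|$. Write $\beta(w)-\beta(2w)=\sum w_j\beta_j(w)$ with $\beta_j\in C_c^\infty$. Then
\[
T_s-T_{s/2}=s^{-1}\sum_j\beta_j((z-z')/s)\circ[z_j,T],
\]
which has norm $\cO(L/s)$ by Lemma \ref{l:flux}. By \eqref{e:local}, the contribution of $T_s$ tends to zero with $s$. Apply \eqref{e:local} to the differences and use $\sum_{s\text{ dyadic}}s^{-1}\min(1,s/\ell)^2\lesssim\ell^{-1}$.
\end{proof}

\subsection{A length scale for the Hessian}

\begin{lem}\label{l:scale}
For each $\lambda\ge1$ there is a $1$-Lipschitz function $\ell$ with $\lambda^{-1/3}\lesssim\ell\le1$ and
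\begin{equation}\label{e:int}
\int_I\ell^{-1}\lesssim\lambda^{1/N}\log(2+\lambda),
\end{equation}
such that, with $h(z)=|S''(z)|+(\lambda\ell(z)^2)^{-1}$,
\begin{equation}\label{e:der}
|\partial^\gamma S|\lesssim h(z)\ell(z)^{2-|\gamma|}\quad\text{on }B(z,\ell(z)),\qquad2\le|\gamma|\le N .
\end{equation}
The constants depend only on $d,N,A$.
\end{lem}

\begin{proof}
Let $s_0=\lambda^{-1/N}$. Call an open ball $B$ of radius $s\le s_0$ \emph{good} if
\[
\sup_B|S''|\le2\inf_B|S''|+(\lambda s^2)^{-1}.
\]
Let $\ell(z)$ be the largest radius of a good ball centered at $z$. Every ball inside a good ball is good, so $\ell$ is $1$-Lipschitz. Since $S''$ is Lipschitz, $\ell\gtrsim\lambda^{-1/3}$. The bound \eqref{e:der} holds for $|\gamma|=2$ by goodness, and for $|\gamma|=N$ because $\ell^N\le1/\lambda$. Interpolation gives the other cases.

For \eqref{e:int}, it suffices to show that $|\{z\in I:\ell(z)<s\}|\lesssim s/s_0$ and to sum over dyadic $s\gtrsim\lambda^{-1/3}$. We may assume that $s/s_0$ is small. On the triple of a cube $Q$ of side $s_0$, the matrix $S''$ differs from a Taylor polynomial $q$ of degree $N-3$ by at most
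\[
Cs_0^{N-2}=C(\lambda s_0^2)^{-1}\le\tfrac13(\lambda s^2)^{-1}.
\]
If $f$ is a polynomial of degree at most $N$ in one variable, then $|f'|>|f|/(4ds)$ can hold only within $4dNs$ of a complex root. Apply this on lines parallel to the axes, to every derivative of every entry of $q$. Outside a subset of $Q$ of measure $\cO(ss_0^{d-1})$, we get $|\partial^\gamma q(z)|\le(4ds)^{-|\gamma|}|q(z)|$ for all $\gamma$. For such $z$, Taylor's formula gives $|q-q(z)|\le(e^{1/4}-1)|q(z)|\le|q(z)|/3$ on $B(z,s)$. That ball is therefore good. Now sum over $\cO(s_0^{-d})$ cubes.
\end{proof}

\subsection{Proof of Proposition \ref{p:model}}
We use induction on $d$. For $d=0$ we have $\cE=0$. Let $d\geq1$, and let $N'$ work in dimension $d-1$ with exponent $\ve/2$. Take $N\ge\max(N'+d+10,4/\ve)$. Put $\lambda=\tau(0)$ and normalize $\|a\|_{C^N},\|b\|_{C^N}\le1$. The bound $c$ on $L$ is chosen last.

\smallskip\noindent\emph{Step 1: truncation.}
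Let $R_1=C_1(1+\lambda)$, with $C_1$ large in terms of $A$. Truncate the values of $\tau$ to $[\lambda-LR_1,\lambda+LR_1]$. This changes $\tau$ only where $|\xi|>R_1$, so it does not change the exit times. For $|\xi|>R_1$ and $|r-\lambda|\le L|\xi|$, we have $|r\nabla S|\le|\xi|/2$, and integration by parts gives $Ea,Eb=\cO(|\xi|^{-d-1})$. Thus $\cE$ changes by $\cO(L)$, and we may assume
\begin{equation}\label{e:trunc}
|\tau-\lambda|\le C_1L(1+\lambda).
\end{equation}
Put $g(r,\xi)=\one_{r\le\tau(\xi)}-\one_{r\le\lambda}$. Plancherel's theorem gives
\begin{equation}\label{e:g}
\langle Ta,b\rangle-\lambda\langle a,b\rangle=\iint g\,Ea\,\overline{Eb}\,dr\,d\xi .
\end{equation}
In particular, we always have
\begin{equation}\label{e:trivial}
|\cE|\lesssim L(1+\lambda).
\end{equation}

\smallskip\noindent\emph{Step 2: one nondegenerate direction.}
Suppose that $\nabla S(0)=0$ and $|S''(0)|\ge1/2$. We claim that there is $c_1\in(0,1/4]$, depending only on $d$ and the bound for $\|S\|_{C^N}$, such that
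\begin{equation}\label{e:step2}
|\cE|\lesssim L(1+\lambda)^{\ve/2}\qquad\text{if }a,b\text{ are supported in }B(0,c_1).
\end{equation}
By Step 1 we may assume $\lambda\ge1$ and \eqref{e:trunc}. After rotating $z$ and $\xi$, we have $|\partial_1^2S|\gtrsim1$ on a fixed cube about $0$. Write $z=(z_1,z')$. There is $c_2>0$ such that, for $|\theta|,|z'|<c_2$, the equation $\partial_1S(z_1,z')=\theta$ has a unique solution $z_1=Z(\theta,z')$ in that cube. Choose $c_1\le c_2/2$ so that $B(0,c_1)$ lies in the cube and $|\partial_1S|\le c_2/2$ on it. Set
\[
S_\theta(z')=S(Z,z')-\theta Z,\qquad a_\theta(z')=\big(a\,|\partial_1^2S|^{-1/2}\big)(Z,z'),
\]
with $a_\theta=0$ for $|\theta|\ge c_2$, and define $b_\theta$ likewise. These functions are bounded in $C^{N'}$.

Use stationary phase in $z_1$ for $|\theta|<c_2$, and integration by parts otherwise. For $r\ge1/2$ we get
\[
\Big(\frac r{2\pi}\Big)^{1/2}\int e^{ir(S-\theta z_1)}a\,dz_1=e^{\pm i\pi/4}e^{irS_\theta}a_\theta+\cO\big(r^{-1}\langle\theta\rangle^{-1}\big),
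\]
where the sign is that of $\partial_1^2S$. Let $E_\theta$ be the operator $E$ for the phase $S_\theta$. By Plancherel's theorem in $z'$,
\[
r^{1/2}Ea(r,r\theta,\xi')=e^{\pm i\pi/4}E_\theta a_\theta(r,\xi')+\cO(r^{-1})\quad\text{in }L^2(d\theta\,d\xi').
\]
Insert this, and the same formula for $b$, in \eqref{e:g} with $\xi_1=r\theta$. Only $|r-\lambda|\lesssim L\lambda$ occurs there, so the errors contribute $\cO(L)$.

Let $\tau_\theta(\xi')=\tau^{(\theta,0)}(0,\xi')$. By \eqref{e:shear}, $g(r,r\theta,\xi')=\one_{r\le\tau_\theta(\xi')}-\one_{r\le\lambda}$. We also have $(\theta,\nabla S_\theta(z'))=\nabla S(Z,z')$, so the exit times of the two problems agree. Finally $a_\theta\overline{b_\theta}\,d\theta=a\overline b\,dz_1$. Consequently
\[
\cE(S,\tau;a,b)=\int_{|\theta|<c_2}\cE(S_\theta,\tau_\theta;a_\theta,b_\theta)\,d\theta+\cO(L).
\]
The function $\tau_\theta$ is $2L$-Lipschitz and $\tau_\theta(0)\le2\lambda$. So the induction hypothesis gives \eqref{e:step2}.

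\smallskip\noindent\emph{Step 3: decomposition.}
By \eqref{e:trivial} we may assume $\lambda\ge1$. Take $\ell$ and $h$ from Lemma \ref{l:scale}. For a point $z_\nu$, write $\ell_\nu,h_\nu$ for their values and $\theta_\nu=\nabla S(z_\nu)$. Define
\[
S_\nu(w)=\frac{S(z_\nu+\ell_\nu w)-S(z_\nu)-\ell_\nu\theta_\nu\cdot w}{\ell_\nu^2h_\nu},\qquad\tau_\nu(\xi)=\ell_\nu^2h_\nu\,\tau^{\theta_\nu}(\xi/\ell_\nu).
\]
By \eqref{e:der}, $S_\nu$ is bounded in $C^N(B(0,1))$ in terms of $d,N,A$. Take the constant $c_1$ of Step 2 for this bound, and then the corresponding partition $\chi_\nu$ with centers $z_\nu$. The functions $a_\nu(w)=(\chi_\nu a)(z_\nu+\ell_\nu w)$ and $b_\nu(w)=(\chi_\nu b)(z_\nu+\ell_\nu w)$ are bounded in $C^N$ and supported in $B(0,c_1)$. The substitution $(r,\xi)\mapsto(\ell_\nu^2h_\nu r,\ell_\nu(\xi-r\theta_\nu))$ gives
\[
\cE(S,\tau;\chi_\nu a,\chi_\nu b)=\ell_\nu^{d-2}h_\nu^{-1}\,\cE(S_\nu,\tau_\nu;a_\nu,b_\nu).
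\]
Here $\tau_\nu$ has Lipschitz constant $2L\ell_\nu h_\nu\lesssim L$, and $\tau_\nu(0)\le2\lambda\ell_\nu^2h_\nu\lesssim\lambda$.

If $|S''(z_\nu)|\le(\lambda\ell_\nu^2)^{-1}$, then $\tau_\nu(0)\le4$ and we use \eqref{e:trivial}. Otherwise $|S_\nu''(0)|\ge1/2$ and we use \eqref{e:step2}. In both cases $|\cE(S,\tau;\chi_\nu a,\chi_\nu b)|\lesssim L\lambda^{\ve/2}\ell_\nu^{d-1}$. Lemma \ref{l:ims} and \eqref{e:int} now give
\[
|\cE(S,\tau;a,b)|\lesssim L\lambda^{\ve/2}\int_I\ell^{-1}\lesssim L\lambda^\ve .
\]
This completes the induction. \qed

\section{Tauberian Arguments and Proofs of Theorems \ref{t:global} and \ref{t:weyl}}\label{s:taub}

\subsection{Estimates in one direction}
Fix $x\in K$. For an amplitude $\alpha(t,\eta)$ supported in $|t|<\delta$, write
\[
u_\alpha(\mu,\eta)=(2\pi)^{-k/2}\int e^{i(\phi(t,x,\eta)-t\cdot\mu)}\alpha(t,\eta)\,dt .
\]

\begin{lem}\label{l:ray}
Given $\ve>0$, there is $N$ such that the following holds for all small $\delta$. Let $a,b\in C_c^\infty(\{|t|<\delta\})$ be independent of $\eta$, with $C^N$ norms at most $1$. Uniformly for $x\in K$, $\omega\in\Sp^{n-1}$ and $0\le s\le C_0\lambda$, with $\eta=r\omega$,
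\begin{gather}
\int_0^s\int_{|F(\mu)-\lambda|\le2}|u_a|^2\,d\mu\,dr\lesssim1,\label{e:shell}\\
\int_0^s\Big(\int_{\lambda D}u_a\overline{u_b}\,d\mu-\int\one_{\lambda D}(\partial_t\phi)\,a\overline b\,dt\Big)dr=\cO(\lambda^\ve).\label{e:ray}
\end{gather}
\end{lem}

\begin{proof}
Put $\Phi(t)=\phi(t,x,\omega)$, $\theta=\nabla\Phi(0)$ and $\mu=r\theta+\xi$. Note that $|\theta|\asymp1$. For small $\delta$ we have $|r(\nabla\Phi-\theta)|\le\lambda/4\kappa$ when $r\le C_0\lambda$ and $|t|<\delta$. Hence $u_a,u_b=\cO(|\xi|^{-k-1})$ for $|\xi|>\lambda/2\kappa$, and any part of that region contributes $\cO(1)$.

Let $|\xi|\le\lambda/2\kappa$. Since $F(\xi)\le\lambda/2$, there is $\tau=\tau(\xi)>0$ with $F(\tau\theta+\xi)=\lambda$. We have $\tau\asymp\lambda$, because $|\tau F(\theta)-\lambda|\le\lambda/2$. By homogeneity $F(r\theta+r\xi/\tau)=r\lambda/\tau$, and therefore
\[
\Big|F(r\theta+\xi)-\lambda-\frac\lambda\tau(r-\tau)\Big|\le\frac\lambda{2\tau}|r-\tau|\qquad(r>0).
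\]
So $F(r\theta+\xi)-\lambda$ and $r-\tau(\xi)$ have the same sign and comparable size. Taking $r=\tau(\xi')$ shows that $\tau$ is Lipschitz, with a constant independent of $\lambda$ and $\delta$. Extend $\tau$ to $\R^k$ by composing with the nearest point projection onto the ball.

Let $S(z)=\delta^{-2}(\Phi(\delta z)-\Phi(0)-\delta z\cdot\theta)$. It is bounded in $C^N(2I)$ independently of $\delta$, and
\[
u_a(r\theta+\xi,r\omega)=\delta^ke^{ir\Phi(0)}E[a(\delta\,\cdot)](\delta^2r,\delta\xi).
\]
In the new variables $\tau$ becomes $\delta^2\tau(\cdot/\delta)$, whose Lipschitz constant is $\cO(\delta)$. Thus Section \ref{s:model} applies, with $d=k$, when $\delta$ is small. For \eqref{e:shell}, apply Lemma \ref{l:flux} to the translates $\tau+v$ and integrate over $|v|\lesssim1$. For \eqref{e:ray}, apply Proposition \ref{p:model} to $\min(\tau,s)$. Its exit time in the original variables is $\min(\lambda/F(\nabla\Phi(t)),s)$, as required.
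\end{proof}

\subsection{Cluster bounds and proof of Theorem \ref{t:global}}
We first show that
\begin{equation}\label{e:cluster}
\sum_{|F(\lb_j)-\lambda|\le1}|\Psi_i\varphi_j(x)|^2\lesssim\lambda^{n+2m_i-1}.
\end{equation}
Recall that $F$ is Lipschitz, $\rho\ge0$ and $\rho(0)>0$. By Lemma \ref{l:gram}, the sum is therefore at most a constant times
\[
1+\int_{|\eta|\le C_0\lambda}\int_{|F(\mu)-\lambda|\le2}|\tilde u_i|^2\,d\mu\,d\eta .
\]
By \eqref{e:planch}, replacing $\tilde u_i$ by $u_i$ costs $\cO(\lambda^{n+2m_i-1})$. Since $b_i$ is homogeneous, polar coordinates and \eqref{e:shell} give \eqref{e:cluster}.

Since $\int\rho=1$ and $F$ is Lipschitz,
\[
|\one_{\lambda D}(\lb_j)-\textstyle\int_{\lambda D}\rho(\mu-\lb_j)\,d\mu|\le C_N(1+|F(\lb_j)-\lambda|)^{-N}
\]
for every $N$. Sum over unit shells in $F(\lb_j)$, using \eqref{e:cluster} and Cauchy--Schwarz. With Lemma \ref{l:gram}, this proves \eqref{e:global} with $\tilde u_i$ in place of $u_i$. By \eqref{e:planch}, returning to $u_i$ costs at most $C\int_{|\eta|\le C_0\lambda}\langle\eta\rangle^{m-1}d\eta\lesssim\lambda^{n+m-1}$. \qed

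\subsection{Proof of Theorem \ref{t:weyl}}
For $\Omega\subset\R^k$ define the quantum and classical forms
\[
\cQ_\Omega(\alpha,\beta)=\int_\Omega\int u_\alpha\overline{u_\beta}\,d\eta\,d\mu,\qquad\cC_\Omega(\alpha,\beta)=\iint\one_\Omega(\partial_t\phi)\,\alpha\overline\beta\,dt\,d\eta .
\]
Call $\alpha$ \emph{regular} if every $\partial_t^\gamma(r\partial_r)^j\alpha$ is bounded independently of $\lambda$. Let $\zeta_0$ be a smooth function equal to $1$ on $[0,C_0/2]$ and to $0$ on $[C_0,\infty)$. Take
\[
\alpha=b_1(t,x,\omega),\qquad\beta=(r/\lambda)^m\zeta_0(r/\lambda)\,b_2(t,y,\omega)\,e^{i(\phi(t,y,\eta)-\phi(t,x,\eta))}.
\]
Both are regular, because $|x-y|\le R/\lambda$. By Theorem \ref{t:global}, the left side of \eqref{e:weyl} is $(2\pi)^{-n}\lambda^m\cQ_{\lambda D}(\alpha,\beta)+\cO(\lambda^{n+m-1})$.

In $\cC_{\lambda D}(\alpha,\beta)$, replace $b_2(t,y,\omega)$ by $b_2(t,x,\omega)$, and replace $\phi(t,y,\eta)-\phi(t,x,\eta)$ by $(y-x)\cdot\partial_x\phi$. This costs $\cO(\lambda^{n-1})$. Now substitute $\xi=\partial_x\phi(t,x,\eta)$. By \eqref{e:HJ} and \eqref{e:a0}, $\partial_t\phi=\pb(x,\xi)$ and $|a_0|^2d\eta=d\xi$. Since $\int\chi^2=1$, the main term of \eqref{e:weyl} is $(2\pi)^{-n}\lambda^m\cC_{\lambda D}(\alpha,\beta)+\cO(\lambda^{n+m-1})$. It remains to prove
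\begin{equation}\label{e:QC}
\cQ_{\lambda D}(\alpha,\beta)-\cC_{\lambda D}(\alpha,\beta)=\cO(\lambda^{n-1+\ve}).
\end{equation}
Fix $\omega$ and write
\[
r^{n-1}\beta(t,r\omega)=\int_r^{C_0\lambda}b^s(t)\,ds,\qquad b^s=-\partial_s\big(s^{n-1}\beta(\cdot,s\omega)\big),\qquad\|b^s\|_{C^N}\lesssim s^{n-2}.
\]
By Fubini's theorem, the contribution of $\omega$ to \eqref{e:QC} is the integral in $s$ of the left side of \eqref{e:ray}, with $a=\alpha(\cdot,\omega)$ and $b=b^s$. It is therefore $\cO(\lambda^\ve\int_0^{C_0\lambda}s^{n-2}ds)=\cO(\lambda^{n-1+\ve})$. \qed

\subsection{Proof of Corollary \ref{c:main}}
For (a), take the $\Psi_i$ to be coordinate derivatives near $K$, and use a slightly larger compact set. Moving $x$ by $\cO(1/\lambda)$ changes the region of integration in \eqref{e:weyl} by a set of volume $\cO(\lambda^{n-1})$.

For (b), put $\mathcal D(f)=\lambda^{-n}f(\Pb/\lambda)(x,x)-(2\pi)^{-n}\int f(\pb(x,\xi))\,d\xi$. Let $f$ be real, $1$-Lipschitz and supported in a fixed ball. The function $h(\mu)=2|\mu|+f(\mu)-f(0)$ is $3$-Lipschitz and increases along rays at a rate between $1$ and $3$. Hence the sets $v^{-1}\{h\le v\}$, $v>0$, have $3$-Lipschitz radial functions with values in $[1/3,1]$. They are therefore uniformly admissible. Integrating Theorem \ref{t:weyl} over $0<v<v_0$ gives $\mathcal D((v_0-h)_+)=\cO(\lambda^{-1+\ve})$ for bounded $v_0$. The same holds with $2|\mu|$ in place of $h$. For a large constant $v_1$,
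\[
f=(v_1-2|\mu|)_+-(v_1-f(0)-h)_+,
\]
so $\mathcal D(f)=\cO(\lambda^{-1+\ve})$. Finally, enclose $\one_\Omega$ between two $s^{-1}$-Lipschitz functions with values in $[0,1]$ that agree outside the $s$-neighborhood of $\partial\Omega$. \qed

\section{Optimality on the Round Sphere and Proof of Theorem \ref{t:sharp}}\label{s:sharp}

We conjugate a standard system by unitary operators commuting with $\Delta$. A small, rapidly oscillating change in the conjugation will move the Weyl term much more than it moves the spectral function.

\subsection{A family of QCI systems}
Let $L_{ab}=-i(x_a\partial_b-x_b\partial_a)$ on $\Sp^n\subset\R^{n+1}$. Let $P=\sqrt{-\Delta}$, with $P^{-1}=0$ on constants. Put $J_1=L_{1,n+1}$, $J_2=L_{2,n+1}$, $J_3=L_{12}$, and
\[
P_1^0=P,\qquad P_2^0=P+\tfrac12J_3,\qquad P_j^0=P^{-1}\sum_{a<b\le j}L_{ab}^2\quad(3\le j\le n).
\]
This is a QCI system, by separation of variables in spherical coordinates. Since $P^2=\sum_{a<b}L_{ab}^2$, we have $|J_3|\le P$, and $0\le P_j^0\le P$ for $j\ge3$. Hence
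\begin{equation}\label{e:max}
\max_j|P_j^0|=P+\tfrac12(J_3)_+,
\end{equation}
and the same identity holds for the symbols.

Let $\mathcal G$ be the Fr\'echet space of smooth real functions on $\R$ supported in $[0,1/2]$. For $G\in\mathcal G$, the operator $P\,G(J_1P^{-1})$ is classical of order one \cite{Str72}. Set
\[
U_G=\exp\big(iP\,G(J_1P^{-1})\big),\qquad P_j^G=U_G^*P_j^0U_G .
\]
By Egorov's theorem $\Pb^G$ is a QCI system, and $P_1^G=P$.

Let $x_0=e_{n+1}$. Over $x_0$ the symbols of $J_1,J_2,J_3$ are $-\xi_1,-\xi_2,0$. The geodesic flow preserves all three symbols, and the flow of the first rotates the other two. So the symbol of $U_G^*J_3U_G$ at $(x_0,-r\omega)$ is $\pm r\omega_2\sin G'(\omega_1)$, with a fixed sign. By \eqref{e:max}, the Weyl term at $x_0$ is $c(G)\lambda^n$, where
\[
c(G)=\frac1{n(2\pi)^n}\int_{\Sp^{n-1}}\Big(1+\tfrac12\big(\omega_2\sin G'(\omega_1)\big)_+\Big)^{-n}d\omega .
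\]
If $G,g\in\mathcal G$ have disjoint supports and $|g'|\le1$, it follows that
\begin{equation}\label{e:classical}
c(G)-c(G+g)\gtrsim\|g'\|_{L^1}.
\end{equation}

\subsection{Stability of the spectral function}
Put $I_G(\lambda)=\int_0^\lambda\Pi^G_{sD}(x_0,x_0)\,ds$.

\begin{lem}\label{l:stable}
Let $G,g\in\mathcal G$. Let $\psi\in C_c^\infty(\R)$ be real, equal to $1$ on $\supp g$ and to $0$ on $\supp G$. For $\lambda\ge1$,
\[
|I_{G+g}(\lambda)-I_G(\lambda)|\le C_\psi\lambda^n\big(1+\lambda^2\|g\|_\infty\|g'\|_\infty\big).
\]
\end{lem}

\begin{proof}
Work on the eigenspace $\mathcal H_\nu$ of $P$ with eigenvalue $\nu\in(0,\lambda)$. There $\|J_i\|\le\nu$. The operators $J_1\pm iJ_2$ shift the eigenvalue of $J_3$ by one, and $J_3\pm iJ_2$ shift that of $J_1$ by one. Thus, for Lipschitz $f$,
\begin{equation}\label{e:ladder}
\|[f(J_3),J_1]\|\le2\nu\Lip f,\qquad\|[f(J_1),J_3]\|\le2\nu\Lip f .
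\end{equation}
Let $Z\in\mathcal H_\nu$ be the unit zonal harmonic at $x_0$, so that $J_3Z=0$. By \eqref{e:max}, this eigenspace contributes to $I_G(\lambda)$ the amount
\[
\frac{\dim\mathcal H_\nu}{\vol\Sp^n}\Big(\lambda-\nu+\langle f(J_3)U_GZ,U_GZ\rangle\Big),\qquad f(s)=-\min(\tfrac12s_+,\lambda-\nu).
\]
Put $u=(U_G-1)Z$ and $v=(U_g-1)Z$. The supports are disjoint, so $U_{G+g}Z=Z+u+v$. Since $f(J_3)Z=0$, replacing $G$ by $G+g$ changes the inner product by
\[
2\operatorname{Re}\langle f(J_3)u,v\rangle+\langle f(J_3)v,v\rangle .
\]
We have $\psi(J_1/\nu)u=0$ and $\psi(J_1/\nu)v=v$. Hence $\langle f(J_3)u,v\rangle=\langle[\psi(J_1/\nu),f(J_3)]u,v\rangle$, which is $\cO_\psi(1)$ by \eqref{e:comm} and \eqref{e:ladder}.

The second term is at most $\|J_3v\|\|v\|$. Here $\|v\|\le\nu\|g\|_\infty$, and \eqref{e:ladder} gives $\|J_3v\|=\|[J_3,U_g]Z\|\le2\nu\|g'\|_\infty$. Now sum, using $\sum_{\nu<\lambda}\dim\mathcal H_\nu\lesssim\lambda^n$. The constants contribute equally to $I_G$ and $I_{G+g}$.
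\end{proof}

\subsection{Conclusion of the proof}
Let $R_G(\lambda)=I_G(\lambda)-c(G)\lambda^{n+1}/(n+1)$. This is the integral of $\mathscr R(x_0,\cdot)$ over $[0,\lambda]$, and for fixed $\lambda$ it is continuous in $G$. If the theorem failed, the closed sets
\[
\mathcal G_j=\{G:|R_G(\lambda)|\le j\lambda^nw(\lambda)\text{ for all }\lambda\ge1\},\qquad j=1,2,\dots,
\]
would cover $\mathcal G$. By Baire's theorem, some $\mathcal G_j$ would have an interior point $G$. Elements of $\mathcal G$ are flat at $0$, so those vanishing near $0$ are dense. We may thus assume that $G=0$ on $[0,2s_0]$ for some $s_0\in(0,1/4)$. There is $q\ge1$ such that $G+g\in\mathcal G_j$ whenever $g\in\mathcal G$ is small in $C^q$.

Fix a real $0\ne g_0\in C_c^\infty((0,s_0))$, put $\ve=1/(2q)$, and let
\[
g(s)=\lambda^{-1-\ve}g_0(s)\sin(\lambda^{2\ve}s).
\]
Then $\|g\|_{C^q}\lesssim\lambda^{-\ve}$, so $G+g\in\mathcal G_j$ for large $\lambda$. Also $\lambda^2\|g\|_\infty\|g'\|_\infty\lesssim1$ and $\|g'\|_{L^1}\asymp\lambda^{-1+\ve}$. Lemma \ref{l:stable} and \eqref{e:classical} give
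\[
2j\lambda^nw(\lambda)\ge R_{G+g}(\lambda)-R_G(\lambda)\ge c\lambda^{n+\ve}-C\lambda^n .
\]
This is impossible for large $\lambda$. \qed

\section{Corners of Finite Type and Proof of Theorem \ref{t:surface}}\label{s:surface}

We must prove \eqref{e:QC} with $n=k=2$ and $\ve=0$. Multiply $\alpha$ and $\beta$ by the members of a fixed quadratic partition of unity in $\eta/\lambda$, cover $K$ by small sets, and shrink $\delta$. We may then assume that $(x,\partial_x\phi/\lambda)$ stays close to one point $(x_0,\xi_0)$ for $|t|\lesssim\delta$.

By integration by parts in $t$, only values of $\mu/\lambda$ near $\pb(x_0,\xi_0)$ matter. So we may replace $\lambda D$ by $\emptyset$, $\R^2$, a half-plane, or an intersection of two half-planes. In the first two cases $\cQ=\cC$, by Plancherel's theorem. In the others, a linear change of $(P_1,P_2)$ and the dual change of $t$ make the half-planes $H_i=\{\mu_i\le\lambda\}$. From now on all amplitudes are smooth and supported where $r\asymp\lambda$, and $\partial_{t_i}\phi\asymp\lambda$ for each $H_i$ that occurs.

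\subsection{Half-planes}
Call $\alpha$ \emph{radially regular} if every $(r\partial_r)^j\alpha$ is bounded independently of $\lambda$. Let $|\supp\alpha|$ denote the measure of the projection of its support to the variables $(t,\omega)$.

\begin{lem}\label{l:half}
Let $\alpha,\beta$ be radially regular.
\begin{itemize}
\item[(a)] For every $\mu_1$, we have $\iint|u_\alpha|^2d\eta\,d\mu_2\lesssim\lambda|\supp\alpha|$.
\item[(b)] If for each $\omega$ the supports of $\alpha$ and $\beta$ in $t$ are at distance $\gtrsim\lambda^{-1/2}$, then $\cQ_{H_i}(\alpha,\beta)=\cO(\lambda^{-\infty})$.
\item[(c)] If $\beta$ is regular, then $\cQ_{H_i}(\alpha,\beta)-\cC_{H_i}(\alpha,\beta)=\cO(\lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $i=1$, and write $\phi(t+se_1,x,\omega)-\phi(t,x,\omega)=s\,q(s,t,\omega)$, so that $q\asymp1$. By Plancherel's theorem in $t_2$,
\begin{gather*}
\iint u_\alpha\overline{u_\beta}\,d\eta\,d\mu_2=\frac1{2\pi}\iiint e^{is\mu_1}h\,ds\,dt\,d\omega,\\
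h(s,t,\omega)=\int e^{-irsq}\alpha(t,r\omega)\overline{\beta(t+se_1,r\omega)}\,r\,dr .
\end{gather*}
Integration by parts in $r$ gives $|h|\le C_N\lambda^2(1+\lambda|s|)^{-N}$. This proves (a). Integrating over $\mu_1\le\lambda$ gives
\[
\cQ_{H_1}(\alpha,\beta)=\frac1{2\pi i}\iiint\frac{e^{i\lambda s}}{s-i0}\,h\,ds\,dt\,d\omega,
\]
which proves (b). The same formula gives $\cC_{H_1}(\alpha,\beta)$ if we replace $h$ by the function $h_0$ obtained by setting $s=0$ in $q$ and in $\beta$. If $\beta$ is regular, the mean value theorem and integration by parts in $r$ give
\[
|h-h_0|\le C_N(|s|+\lambda s^2)\lambda^2(1+\lambda|s|)^{-N}
\]
for $|s|\lesssim\delta$. This also holds for larger $s$, where $h=0$. Dividing by $|s|$ and integrating proves (c).
\end{proof}

Part (c) settles the case of one half-plane. It remains to treat $H_1\cap H_2$, with $\alpha,\beta$ regular.

\subsection{Decomposition of the fiber}
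Let $V(\vartheta)=(p_2-p_1)(x,\cos\vartheta,\sin\vartheta)$. By hypothesis and the Malgrange preparation theorem \cite[\S7.5]{HorI}, near $(x_0,\arg\xi_0)$ it is a smooth nonvanishing multiple of $\prod_{j=1}^J(\vartheta-\zeta_j(x))$, with bounded complex roots $\zeta_j$. Define $s_j>0$ by
\[
g_j(s_j)=1,\qquad g_j(s)=\lambda s\prod_{j'}(s+|\zeta_j-\zeta_{j'}|).
\]
Then $\lambda^{-1/2}\lesssim s_j\le1$. Put
\[
\ell(\vartheta)=\min_j(s_j+|\vartheta-\zeta_j|),\qquad\Lambda(\vartheta)=\lambda\ell\prod_j(\ell+|\vartheta-\zeta_j|)\lesssim\lambda .
\]
The function $\ell$ is $1$-Lipschitz. Take a Whitney partition $\sum\chi_\nu=1$, subordinate to boundedly overlapping intervals $|\vartheta-\vartheta_\nu|\le\ell_\nu/4$. Here $\ell_\nu=\ell(\vartheta_\nu)$, and we write $\Lambda_\nu=\Lambda(\vartheta_\nu)$. On the doubled interval,
\begin{equation}\label{e:V}
\Lambda\asymp\Lambda_\nu,\qquad\lambda|V^{(q)}|\le C_q\Lambda_\nu\ell_\nu^{-1-q}\quad(q\ge0).
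\end{equation}
Note that $\Lambda_\nu\asymp g_j(\ell_\nu)$ whenever $|\vartheta_\nu-\zeta_j|\le\ell_\nu$. If $j$ realizes the minimum defining $\ell_\nu$, this gives $\Lambda_\nu\gtrsim\ell_\nu/s_j\ge1$. Only $\cO(1)$ intervals have a given $j$ and a given dyadic size of $\ell_\nu/s_j$. Hence
\begin{equation}\label{e:sum}
\sum_\nu\Lambda_\nu^{-1}\lesssim1 .
\end{equation}
Call $\nu$ \emph{exceptional} if $|\vartheta_\nu-\zeta_j|\le\ell_\nu/2$ for some $j$. Then $s_j\ge\ell_\nu/2$, so $\Lambda_\nu\lesssim1$, and there are $\cO(1)$ such indices. For the others, $V$ has constant sign on $\supp\chi_\nu$ and $\lambda|V|\asymp\Lambda_\nu/\ell_\nu$ there. Set $i(\nu)=1$ if $V<0$ on $\supp\chi_\nu$, and $i(\nu)=2$ otherwise.

Let $\alpha_\nu=\chi_\nu(\arg\partial_x\phi)\,\alpha$, and define $\beta_\nu$ in the same way. These amplitudes, and the sums of any of them, are radially regular. Also $|\supp\alpha_\nu|\lesssim\ell_\nu$.

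\subsection{Wedge estimates}
Let $W_1=H_1\setminus H_2$, $W_2=H_2\setminus H_1$ and $\sigma=\mu_2-\mu_1$. Then $\sigma>0$ on $W_1$, $\sigma<0$ on $W_2$, and $|\mu_1-\lambda|\le|\sigma|$ on both.

\begin{lem}\label{l:wedge}
We have $\cQ_{W_i}(\alpha_\nu,\alpha_\nu)\lesssim\lambda\Lambda_\nu$ for $i=1,2$, and $\cQ_{W_{i(\nu)}}(\alpha_\nu,\alpha_\nu)\lesssim\lambda\Lambda_\nu^{-5}$. The same holds for $\beta_\nu$.
\end{lem}

\begin{proof}
Split $W_i$ into the part $|\sigma|\le w$, with $w=1/\ell_\nu$, and the parts $w/2<|\sigma|\le w$, with $w=2^q/\ell_\nu$ and $q\geq1$. By Lemma \ref{l:half}(a), each part contributes $\cO(\lambda w\ell_\nu)$.

The derivative of $\phi-t\cdot\mu$ along $\partial_{t_2}-\partial_{t_1}$ is $v-\sigma$, where $v=|\partial_x\phi|V(\arg\partial_x\phi)$. On a given part we have
\begin{equation}\label{e:nonstat}
|v-\sigma|\gtrsim w+\Lambda_\nu/\ell_\nu
\end{equation}
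if $w\ell_\nu\ge C\Lambda_\nu$. If $\nu$ is not exceptional and $i=i(\nu)$, then \eqref{e:nonstat} holds on every part, because $v$ and $\sigma$ have opposite signs.

When \eqref{e:nonstat} holds, integrate by parts three times, using \eqref{e:V}. We get $u_{\alpha_\nu}=(w\ell_\nu+\Lambda_\nu)^{-3}u_{\alpha^\sigma}$, where $\alpha^\sigma$ and $w\partial_\sigma\alpha^\sigma$ are radially regular and supported in $\supp\alpha_\nu$. The parameter $\sigma$ ranges over an interval $\Sigma$ of length $\asymp w$. For fixed $(\mu,\eta)$, the Sobolev inequality on $\Sigma$ gives
\[
|u_{\alpha^\sigma}|^2\lesssim w^{-1}\int_\Sigma\big(|u_{\alpha^s}|^2+|u_{w\partial_s\alpha^s}|^2\big)\,ds .
\]
By Lemma \ref{l:half}(a), such a part contributes $\cO(\lambda w\ell_\nu(w\ell_\nu+\Lambda_\nu)^{-6})$. Summing over $w$ proves the first bound, and the second when $\nu$ is not exceptional. For exceptional $\nu$ the two bounds are equivalent.
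\end{proof}

\subsection{Conclusion of the proof}
We claim that
\begin{equation}\label{e:pair}
|\cQ_{W_{i(\nu)}}(\alpha_\nu,\beta_{\nu'})|\lesssim\lambda(\Lambda_\nu\Lambda_{\nu'})^{-1}.
\end{equation}
If $\Lambda_{\nu'}\le C\Lambda_\nu$, this follows from Lemma \ref{l:wedge} and Cauchy--Schwarz. Otherwise, with $C$ large, the two doubled intervals are disjoint by \eqref{e:V}. The supports are then at distance $\gtrsim\lambda^{-1/2}$. By Lemma \ref{l:half}(b), the form $\cQ_{W_1}-\cQ_{W_2}=\cQ_{H_1}-\cQ_{H_2}$ is $\cO(\lambda^{-\infty})$ on this pair. So we may replace $i(\nu)$ by $i(\nu')$ and use Lemma \ref{l:wedge} again. This proves \eqref{e:pair}.

Since $H_1\cap H_2=H_i\setminus W_i$ for either $i$, \eqref{e:pair} and \eqref{e:sum} give
\[
\cQ_{H_1\cap H_2}(\alpha,\beta)=\sum_{i=1}^2\cQ_{H_i}\Big(\sum_{i(\nu)=i}\alpha_\nu,\beta\Big)+\cO(\lambda).
\]
The same formula holds for $\cC$. Indeed, $\cC_{W_{i(\nu)}}(\alpha_\nu,\beta)$ vanishes unless $\nu$ is exceptional. In that case the condition $\partial_t\phi\in W_{i(\nu)}$ confines $r$ to an interval of length $\cO(1/\ell_\nu)$, so the term is $\cO(\lambda)$. Lemma \ref{l:half}(c) now completes the proof. \qed

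\end{document}
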